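\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Extremal harmonic quasiconformal annulus mappings]{Extremal harmonic quasiconformal annulus mappings:\\ theta functions and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalaj, Liu and Zhu recently disproved the upper Nitsche--Gr\"otzsch estimate conjectured by Iwaniec, Kovalev and Onninen. They asked for the harmonic diffeomorphisms $A(1,s)\to A(1,S)$ of least maximal dilatation. We solve this problem exactly for $s\ge s_0$ and $s<S\le(1+c_0)s$, where $s_0>1$ is arbitrary and $c_0=c_0(s_0)>0$. After normalization, every extremal has the dilatation
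\[
\frac{k}{z^2}\,\frac{\vartheta_m(s^2z^m)}{\vartheta_m(s^{-2}z^m)},
\qquad \vartheta_m(x)=\sum_{j\in\mathbb Z}s^{-mj^2}x^j,
\]
for an integer $m\ge3$, and has $m$-fold dihedral symmetry. This gives the sharp upper Nitsche--Gr\"otzsch bound for $K$ near $1$, with all cases of equality.

The symmetry is threefold when $s(S-s)$ is large. As $S$ decreases to $s$, its order runs through all large integers, and each transition produces two inequivalent extremals. Thus uniqueness fails for every source annulus. The extremals do not lift to minimal graphs or multigraphs. We also answer the zero-period question for minimal graphs of small slope.
\end{abstract}

\maketitle

\section{Background and motivation}

Write $A(r,R)=\{r<|z|<R\}$. Gr\"otzsch showed that a $K$-quasiconformal map of $A(1,s)$ onto $A(1,S)$ exists precisely when $s^{1/K}\le S\le s^K$. For harmonic homeomorphisms the corresponding condition is Nitsche's bound $2S\ge s+s^{-1}$. It was proved by Iwaniec, Kovalev and Onninen \cite{IKO11}, and was recently extended to higher dimensions in \cite{DLLM}. For maps that are both harmonic and quasiconformal, the sharp lower bound for $S$ was found in \cite{IKO12}, and its extremal is radial. We refer to \cite{Duren04,LV} for the two classes of mappings.

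The upper bound has remained unknown. For an orientation-preserving harmonic map let
\[
\omega_h=\overline{h_{\bar z}}/h_z,\qquad k=\frac{K-1}{K+1}.
\]
The function $\omega_h$ is holomorphic, and $K$-quasiconformality means $\norm{\omega_h}_\infty\le k$. The radial map with $\omega_h=k/z^2$ has outer radius
\[
\Phi_K(s)=\frac{K+1}{2}\,s-\frac{K-1}{2s},
\]
and Conjecture~1.8 of \cite{IKO12} asserted that $S\le\Phi_K(s)$. Kalaj, Liu and Zhu \cite{KLZ} refuted it for all radii $1<s<S$ by adding a small, rapid oscillation to the outer boundary values. They then posed the following problem, which they credit to Kovalev.

\begin{problem}[{\cite[Problem 6.1]{KLZ}}]\label{prob}
For $1<s<S$, find the infimum $q_*(s,S)$ of $\norm{\omega_h}_\infty$ over the harmonic quasiconformal diffeomorphisms of $A(1,s)$ onto $A(1,S)$. Decide whether extremals exist and are unique up to rotations, and describe their boundary values and minimal-surface lifts.
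\end{problem}

The construction in \cite{KLZ} excludes the radial map but does not suggest a replacement. To our knowledge, no extremal has been identified for any pair $1<s<S$.

We identify them all when $S/s$ is close to $1$, uniformly for $s$ bounded away from $1$. For each $m\ge3$ we construct a harmonic diffeomorphism $h_{m,k}:A(1,s)\to A(1,S_m(s,k))$ with
\begin{equation}\label{eq:omega}
\omega_{h_{m,k}}(z)=\frac{k}{z^2}\,\frac{\vartheta_m(s^2z^m)}{\vartheta_m(s^{-2}z^m)},
\qquad \vartheta_m(x)=\sum_{j\in\mathbb Z}s^{-mj^2}x^j .
\end{equation}
This dilatation has modulus $k$ on both boundary circles, and it has $m$ equally spaced simple zeros. Our main result, Theorem~\ref{thm:main}, states that for $s\ge s_0$ and $k\le k_0(s_0)$ the sharp upper Nitsche--Gr\"otzsch bound is
\[
S\le\max_{m\ge3}S_m(s,k),
\]
and that only the maps $h_{m,k}$ attain it. The optimal $m$ depends on the radii. As a result, the uniqueness question in Problem~\ref{prob} has a negative answer for every $s>1$.

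Several classical ideas enter. Prescribing the dilatation of a harmonic map goes back to Hengartner and Schober \cite{HS}. Theta quotients, and the gain obtained from the integrality of winding numbers, occur in the sharp three-circles theorem \cite{Teich,Robinson}. Our estimate of quadratic means is a variant of the subordination inequalities of Littlewood and Goluzin \cite[Chapter 6]{Duren83}. Threefold symmetry also appears in Hall's sharp form of the Heinz inequality \cite{Hall}. The competition between a gain at the outer circle and a loss at the inner circle was discovered in \cite{KLZ}.

\begin{remark}[The range of the result]
Existence of extremals is proved for all $1<s<S$, but their classification only in the range stated above. The constant $k_0$ comes from a compactness argument and is not explicit.
\end{remark}

The paper is organized as follows. Section~\ref{sec:second} expresses the outer radius in terms of the dilatation. Section~\ref{sec:model} constructs the model maps and compares an arbitrary map with them. Section~\ref{sec:main} proves the sharp bound, and Section~\ref{sec:unique} applies it to Problem~\ref{prob}. Section~\ref{sec:minimal} concerns minimal surfaces, and Section~\ref{sec:end} states what remains open.

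\section{A second-order formula for the outer radius}\label{sec:second}

Fix $s_0>1$, let $s\ge s_0$, and put
\[
A=A(1,s),\qquad a=s^{-2},\qquad \zeta=z/s.
\]
In Sections~\ref{sec:second} and~\ref{sec:model}, all constants depend only on $s_0$. We write $\av{\varphi}_\rho$ for the mean of $\varphi$ over $|z|=\rho$, and $\norm{\varphi}_\rho^2=\av{|\varphi|^2}_\rho$. The mean of a holomorphic function does not depend on $\rho$ and is written $\av\varphi$.

Let $\mathcal H_k$ consist of the orientation-preserving harmonic diffeomorphisms of $A$ onto annuli $A(1,S)$ that preserve the order of the boundary circles and satisfy $\norm{\omega_h}_\infty\le k$. The order can always be arranged by composing with $s/z$. We call $h$ \emph{normalized} if $\av{h/z}_1\ge0$; this is achieved by rotating the target.

\begin{lemma}\label{lem:compact}
\textup{(a)} For $k<1$, the class $\mathcal H_k$ is compact under uniform convergence on $\overline A$. In particular, $q_*(s,S)$ is attained for all $1<s<S$.

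\textup{(b)} As $k\to0$, the normalized maps in $\mathcal H_k$ satisfy $\sup_{\partial A}|h/z-1|\to0$, uniformly in $s\ge s_0$.

\textup{(c)} If $h\in\mathcal H_k$ and $k\le1/2$, then $h_z$ belongs to the Hardy space $H^2(A)$.
\end{lemma}

\begin{proof}
Repeated reflection extends $h$ to a $K$-quasiconformal map of the sphere that fixes $0$ and $\infty$ and has $|h(1)|=1$. Such maps form a compact family. A limit is a harmonic homeomorphism on $A$, hence a diffeomorphism by Lewy's theorem. This proves (a).

As $k\to0$, the same compactness shows that $h(z)/h(1)$ and $h(sz)/h(s)$ tend to $z$ locally uniformly. Computing $\av{h_z}$ on the circles of radii $\sqrt{s_0}$ and $s/\sqrt{s_0}$ gives $h(s)/s=(1+o(1))h(1)$. The normalization gives $h(1)\to1$, and (b) follows.

Part (c) is a weak form of the boundary regularity found by Pavlovi\'c \cite{Pav} in the disk; we give a direct proof. On each boundary circle $\arg h$ is increasing, and $E=-ih_\theta$ is the Poisson integral of the measure $h\,d\arg h$. Fix $z_0\in\partial A$ and rotate the target so that $h(z_0)>0$. Splitting off a short arc around $z_0$, we write $E$ near $z_0$ as a bounded function plus a function with values in the sector $|\arg w|\le\pi/24$. Since
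\[
(1-|\omega_h|^2)\,zh_z=E+\overline{\omega_hE},
\]
we have $|\arg(zh_z+M)|\le5\pi/24<\pi/4$ near $z_0$ for large $M$. Thus $|zh_z+M|^2$ is dominated there by a multiple of the positive harmonic function $\re\bigl((zh_z+M)^2\bigr)$. Its integrals over concentric arcs near $z_0$ are therefore bounded.
\end{proof}

We next linearize the boundary conditions. For $\nu\in\{1,2,\infty\}$, let $\norm{\varphi}_{[\nu]}$ be the sum of the $\ell^\nu$ norms of the Fourier coefficients of $\varphi$ on the two boundary circles. Then
\begin{equation}\label{eq:products}
\norm{\varphi\psi}_{[\nu]}\le\norm{\varphi}_{[1]}\norm{\psi}_{[\nu]},\quad
\norm{\varphi\psi}_{[\infty]}\le\norm{\varphi}_{[2]}\norm{\psi}_{[2]},\quad
\norm{\varphi\psi}_{[2]}\le\sup_{\partial A}|\varphi|\,\norm{\psi}_{[2]}.
\end{equation}
Let $X_\nu$ be the space of harmonic functions $u$ on $A$, and $Y_\nu$ the space of pairs $(F,r)$ with $F$ holomorphic on $A$ and $r$ real on $\partial A$, for which the respective norms
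\[
\norm{u/z}_{[\nu]}+\norm{u_z}_{[\nu]}+\norm{u_{\bar z}}_{[\nu]},\qquad
\norm{F/z^2}_{[\nu]}+\norm{r}_{[\nu]}+\norm{r_\theta}_{[\nu]}
\]
are finite.

\begin{lemma}\label{lem:linear}
For $(F,r)\in Y_\nu$ there are unique $u=\mathcal U(F,r)\in X_\nu$ and $c=\mathcal C(F,r)\in\mathbb R$ such that
\[
z^2\overline{u_{\bar z}}=F,\qquad \im\av{u/z}_1=0,\qquad
2\re\frac uz=\begin{cases}r,&|z|=1,\\ r+c,&|z|=s.\end{cases}
\]
The real-linear operator $\mathcal U:Y_\nu\to X_\nu$ has norm at most $C$, and
\[
\mathcal C(F,r)=2(1-a)\re\av F+\av r_1-\av r_s .
\]
\end{lemma}

\begin{proof}
If $F=\sum F_nz^n$, the general solution of the first equation is
\begin{equation}\label{eq:general}
u=\sum_{n\ne1}\frac{\overline{F_n}\,\bar z^{\,n-1}}{n-1}+2\overline{F_1}\log|z|+z\sum_n\chi_nz^n .
\end{equation}
At frequency zero, the remaining conditions determine $\chi_0$ and give the stated value of $c$. At frequency $n\ge1$, they prescribe $\chi_n\rho^n+\overline{\chi_{-n}}\rho^{-n}$ for $\rho=1,s$. In the unknowns $\chi_ns^n$ and $\overline{\chi_{-n}}$, this system has an inverse bounded independently of $n$ and $s$. The norm estimate follows coefficient by coefficient.
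\end{proof}

To a normalized $h\in\mathcal H_k$ with $k>0$ we attach the holomorphic functions
\[
B=\frac{z^2\omega_h}{k}=\sum b_jz^j,\qquad v=\frac{B-1}{a^{-1}-a}=\sum v_j\zeta^j .
\]
The dilatation bound reads $|B|\le|z|^2$, and the radial map has $B=1$. Put
\begin{gather*}
D=1-\re b_0,\qquad \Gamma(v)=\sum_{j\ge3}\frac{|v_j|^2}{(j-1)^2},\qquad \eps_j=(a^{-1}-a)s^{-j},\\
\lambda=2(1-a^2)^2,\qquad \mu=\frac{2(1-a)}k,\qquad \mathcal E(B)=\lambda\Gamma(v)-\mu D .
\end{gather*}
We have $|v|\le1/(1-a)$. Since $|1-w|^2\le2\re(1-w)$ for $|w|\le1$, we also have
\begin{equation}\label{eq:D}
\sum_j\eps_j^2|v_j|^2=\norm{B-1}_1^2\le2D .
\end{equation}
Finally, let
\[
W_B=\mathcal U(B,0),\qquad Q(B)=\mathcal C\bigl(B\,\partial_zW_B,\,-|W_B/z|^2\bigr).
\]
Thus $Q$ is a real quadratic form. We use the same letter for a quadratic form and its polarization.

\begin{lemma}\label{lem:second}
We have $Q(B)=\lambda\Gamma(v)+Q_0(B)$, where $Q_0$ is the sum of a bounded multiple of $|b_0|^2$ and of uniformly bounded quadratic forms in the pairs $(b_n,b_{-n})$, $n\ge1$. If $k$ is small and $h=z+u\in\mathcal H_k$ is normalized, then $\norm{u-kW_B}_{X_2}\le Ck^2$ and
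\begin{equation}\label{eq:second}
\frac{S^2-\Phi_K(s)^2}{k^2s^2}=\mathcal E(B)+O(k+D).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear},
\[
Q(B)=2(1-a)\re\av{B\,\partial_zW_B}-\norm{W_B/z}_1^2+\norm{W_B/z}_s^2 .
\]
The pair $(b_n,b_{-n})$ contributes only the frequencies $\pm n$ to $W_B/z$ and $\partial_zW_B$, so different pairs do not interact. For $B=b_0$ one finds $W_B=\overline{b_0}(z-1/\bar z)$. The pair $n=1$ gives a bounded form by Lemma~\ref{lem:linear}. For $B=b_nz^n+b_{-n}z^{-n}$ with $n\ge2$, formula \eqref{eq:general} reads
\begin{equation}\label{eq:mode}
\frac{W_B}z=\Bigl(\chi_n\rho^n-\frac{\overline{b_{-n}}\rho^{-n-2}}{n+1}\Bigr)e^{in\theta}
+\Bigl(\chi_{-n}\rho^{-n}+\frac{\overline{b_n}\rho^{n-2}}{n-1}\Bigr)e^{-in\theta}.
\end{equation}
This is purely imaginary for $\rho=1,s$. Hence $\chi_{\pm n}=O(N/n)$, where $N=|b_n|+|b_{-n}|$, and the first two terms of $Q(B)$ are $O(N^2)$. At $\rho=s$ the two brackets have equal modulus, so
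\[
\norm{W_B/z}_s^2=\frac{2s^{2n-4}|b_n|^2}{(n-1)^2}+O(N^2)=\frac{\lambda|v_n|^2}{(n-1)^2}+O(N^2).
\]
For $n=2$ the whole expression is $O(N^2)$. This proves the first assertion.

By Lemma~\ref{lem:compact}(c), $u\in X_2$. The definition of $B$ and the boundary conditions for $|h|$ say that
\begin{equation}\label{eq:fixed}
u=\mathcal UZ,\qquad (S/s)^2-1=\mathcal CZ,\qquad Z=\bigl(kB(1+u_z),\,-|u/z|^2\bigr).
\end{equation}
Thus $\norm u_{X_2}\le Ck+C(k+\sup_{\partial A}|u/z|)\norm u_{X_2}$. Lemma~\ref{lem:compact}(b) gives $\norm u_{X_2}\le Ck$, and then $u=kW_B+O(k^2)$ in $X_2$. Substitution in \eqref{eq:fixed} yields
\[
(S/s)^2=1+2(1-a)k\re b_0+k^2Q(B)+O(k^3).
\]
Subtract the same formula for the radial map. By \eqref{eq:D}, $Q_0(B)-Q_0(1)=O(D)$, and \eqref{eq:second} follows.
\end{proof}

\section{The theta-function model case}\label{sec:model}

Fix $m\ge3$ and write $p=s^{-m}$, $w=z^m$ and $\eps=\eps_m$. By the Jacobi triple product,
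\begin{equation}\label{eq:Bm}
B_m(z):=\frac{\vartheta_m(w/a)}{\vartheta_m(aw)}
=\prod_{j\ge0}\frac{(1+p^{2j+1}w/a)(1+p^{2j+1}a/w)}{(1+p^{2j+1}aw)(1+p^{2j+1}/(aw))}.
\end{equation}
This function is holomorphic on $\overline A$. Its zeros there are the $m$ simple roots of $z^m=-s^{m-2}$. The identities $\vartheta_m(1/x)=\vartheta_m(x)$ and $\vartheta_m(p^2x)=\vartheta_m(x)/(px)$ give $|B_m|=|z|^2$ on both boundary circles.

For any holomorphic $B$ with $|B|\le|z|^2$, define $\beta$ by
\[
aB=\frac{a+\beta}{1+a\beta},\qquad\text{so that}\qquad v=\frac{\beta}{1+a\beta},\quad \beta=\frac v{1-av},\quad|\beta|\le1 .
\]
A hat marks the quantities attached to $B_m$. Separating the factors that contain $pw=\zeta^m$ in \eqref{eq:Bm} gives
\begin{equation}\label{eq:Bm1}
aB_m=\frac{a+\zeta^m}{1+a\zeta^m}\bigl(1+O(\eps|z|^{-m})\bigr),
\end{equation}
while on the inner circle
\begin{equation}\label{eq:Bm2}
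B_m=1+\eps(z^m-z^{-m})+O(\eps^2).
\end{equation}
Both error bounds hold in the $\ell^1$ norm of the Fourier coefficients on the circle in question. Since $\hat D=\frac12\norm{B_m-1}_1^2$, it follows that
\begin{equation}\label{eq:Bm3}
\norm{B_m/z^2}_{[1]}\le C,\qquad \hat D=\eps^2(1+O(\eps)),\qquad \hat\beta=\zeta^m\bigl(1+O(|z|^{-m})\bigr).
\end{equation}
Moreover, $|\hat\beta|=1$ on $|z|=s$.

For $B=B_m$ and small $k$, independently of $m$, the map $u\mapsto\mathcal UZ$ in \eqref{eq:fixed} is a contraction on a ball of radius $Ck$ in $X_1$. Its fixed point satisfies $\hat u=kW_{B_m}+O(k^2)$ in $X_1$ and is given by a convergent power series in $k$. We define
\[
h_{m,k}=z+\hat u,
\]
and let $S_m=S_m(s,k)$ be the value of $S$ in \eqref{eq:fixed}. The map $h_{m,k}$ is $C^1$ on $\overline A$ and has positive Jacobian. It takes the boundary circles homeomorphically, with degree one, onto the circles of radii $1$ and $S_m$. By the usual degree argument \cite[Lemma 3.2]{KLZ}, it belongs to $\mathcal H_k$. Its dilatation is \eqref{eq:omega}. By uniqueness of the fixed point, it commutes with complex conjugation and with rotation through $2\pi/m$.

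Let $\varphi^\sharp$ be the average of the $2m$ functions $\varphi(e^{2\pi ij/m}z)$ and $\overline{\varphi(e^{2\pi ij/m}\bar z)}$. This operation keeps the real parts of the Fourier coefficients whose index is divisible by $m$, and discards everything else. To compare $B$ with $B_m$, put
\[
\delta=B-B_m,\qquad e=\zeta^{-m}(v-\hat v)=\sum e_j\zeta^j,\qquad
\eta_\rho=\av{1-\re(B/B_m)}_\rho\quad(\rho=1,s).
\]
Then $\delta=\eps z^me$. Since $|B/B_m|\le1$ on $\partial A$,
\begin{equation}\label{eq:L2}
\norm{\delta/z^2}_\rho^2\le2\eta_\rho\qquad(\rho=1,s).
\end{equation}
So $\delta$ is controlled by the square roots of $\eta_1$ and $\eta_s$. The next lemma shows that its symmetric part is controlled by their first powers. This is what allows us to identify the extremals exactly.

\begin{lemma}\label{lem:sym}
The Fourier coefficients of $\delta^\sharp/z^2$ are $O(\eta_1+\eps\eta_s)$ on the inner circle and $O(\eta_1+\eta_s)$ on the outer circle. Moreover,
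\begin{equation}\label{eq:cost}
D-\hat D=\eta_1+2\eps^2\re e_0+O(\eps\eta_1+\eps^3\eta_s).
\end{equation}
\end{lemma}

\begin{proof}
As a function of $w$, the quotient $\delta^\sharp/B_m$ has at most one pole, and this pole is simple. Hence
\[
\frac{\delta^\sharp}{B_m}=\frac{r\,pw}{pw+a}+\sum_jH_jw^j
\]
with real $r$ and $H_j$. On each boundary circle, the real part of this quotient is nonpositive and has mean $-\eta_\rho$. Taking means gives $H_0=-\eta_1$ and $r=\eta_1-\eta_s$. The other Fourier coefficients of the real part have modulus at most $\eta_\rho$. For $j\ge1$ we obtain
\[
|H_j+H_{-j}|\le C(\eta_1+\eps\eta_s),\qquad |p^{-j}H_j+p^jH_{-j}|\le C(\eta_1+\eta_s).
\]
Thus $H_j=O(p^j(\eta_1+\eta_s))$ and $H_{-j}=O(\eta_1+\eps\eta_s)$. Multiplication by $B_m/z^2$ proves the first assertion.

Write $\delta^\sharp=\sum\delta_jw^j$, so that $\delta_0=\hat D-D$ and $\delta_1=\eps\re e_0$. By \eqref{eq:Bm2},
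\[
\eta_1=-\re\av{\delta^\sharp\overline{B_m}}_1=-\delta_0-\eps(\delta_1-\delta_{-1})+O\bigl(\eps^2(\eta_1+\eps\eta_s)\bigr).
\]
The identity $\re\delta^\sharp=\re(\delta^\sharp\overline{B_m})-\re(\delta^\sharp(\overline{B_m}-1))$ gives $\delta_1+\delta_{-1}=O(\eta_1+\eps^2\eta_s)$. Together these prove \eqref{eq:cost}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $k$ be small and let $h\in\mathcal H_k$ be normalized. If $B=B_m$, then $h=h_{m,k}$. In general,
\begin{equation}\label{eq:compare}
\begin{split}
\frac{S^2-S_m^2}{k^2s^2}={}&\lambda\bigl(\Gamma(v)-\Gamma(\hat v)\bigr)-\mu\bigl(\eta_1+2\eps^2\re e_0\bigr)\\
&+O\bigl((k+\eps)(\mu\eta_1+(1+\mu\eps^2)\eta_s)\bigr).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $y=u-\hat u$, and set
\[
\mathcal Ny=\Bigl(kB_my_z,\,-\frac{2\re(\overline{\hat u}\,y)}{|z|^2}\Bigr),\quad
Z_1=\bigl(k\delta(1+\hat u_z),0\bigr),\quad Z_2=\bigl(k\delta y_z,-|y/z|^2\bigr).
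\]
By \eqref{eq:products}, the operator $\mathcal N:X_\nu\to Y_\nu$ has norm $O(k)$ for all three values of $\nu$. Subtracting the equations \eqref{eq:fixed} for $h$ and $h_{m,k}$ gives
\[
y=\mathcal UT(Z_1+Z_2),\qquad \frac{S^2-S_m^2}{s^2}=\mathcal CT(Z_1+Z_2),\qquad T=(I-\mathcal{NU})^{-1}.
\]
Put $d=\norm{\delta/z^2}_{[2]}$. Since $\norm{Z_2}_{Y_2}\le Ck\norm y_{X_2}$, we get $y=kW_\delta+O(k^2d)$ in $X_2$. In particular, $y=0$ if $\delta=0$. Estimating $Z_2$ in $Y_\infty$ by the middle inequality in \eqref{eq:products}, we then obtain
\[
\mathcal CTZ_2=k^2Q(\delta)+O(k^3d^2).
\]
The first two terms of the Neumann series for $T$ in $Y_\infty$ give
\[
\mathcal CTZ_1=2(1-a)k\re\av\delta+2k^2Q(B_m,\delta)+R(\delta),\qquad |R(\delta)|\le Ck^3\norm{\delta/z^2}_{[\infty]}.
\]
The functional $R$ is real-linear and invariant under the symmetries of $h_{m,k}$. Hence $R(\delta)=R(\delta^\sharp)$. By \eqref{eq:L2} and Lemma~\ref{lem:sym},
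\[
\frac{S^2-S_m^2}{k^2s^2}=Q(B)-Q(B_m)-\mu(D-\hat D)+O\bigl(k(\eta_1+\eta_s)\bigr).
\]
The form $Q_0$ is also invariant, so its description in Lemma~\ref{lem:second} gives
\[
Q_0(B)-Q_0(B_m)=2Q_0(B_m,\delta^\sharp)+Q_0(\delta)=O(\eta_1+\eps\eta_s).
\]
Now use \eqref{eq:cost} and $k\mu\asymp1$.
\end{proof}

\section{The sharp upper bound}\label{sec:main}

The following heuristic explains the proof. In \eqref{eq:second}, an oscillation of frequency $m$ earns an amount of order $m^{-2}$ through $\Gamma$ and costs $\mu\eps_m^2$ through $D$. Raising $m$ by one lowers the gain by about $m^{-3}$ and multiplies the cost by $a$. The best frequency should therefore have
\[
\Lambda_m:=\mu m^3\eps_m^2
\]
between constant multiples of $a$ and $1$. We must show that no mixture of frequencies does better, and that the error in \eqref{eq:second} does not move the maximum away from $B_m$.

We first record some tools. Let $0<\tau\le\frac14\log s_0$ and $\rho(t)=se^{-t}$. From now on, the constants $C$ and $c>0$ may also depend on $\tau$. We have the identity
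\begin{equation}\label{eq:P}
|v|^2=P\,\Psi(|\beta|^2),\qquad \Psi(x)=\frac x{1-a^2x},\qquad P=1-2a\re v=\re\frac{1-a\beta}{1+a\beta}.
\end{equation}
Here $\Psi$ is increasing, and $P$ is harmonic with values between $\frac{1-a}{1+a}$ and $\frac{1+a}{1-a}$. Since $\int_0^\infty4te^{-2(j-1)t}dt=(j-1)^{-2}$, we can write
\begin{equation}\label{eq:G}
\Gamma(v)=G(v)+G_0(v),\qquad G(v)=\int_0^\tau4te^{2t}\norm v_{\rho(t)}^2\,dt,
\end{equation}
where $G_0$ is a diagonal form with $|G_0(v)|\le C\norm v_{\rho(\tau)}^2$. The function
\[
g(x)=\int_0^\tau4te^{2t}\Psi(e^{-2xt})\,dt
\]
satisfies, as $x\to\infty$,
\begin{equation}\label{eq:g}
g(x)\sim\gamma x^{-2},\qquad g'(x)\sim-2\gamma x^{-3},\qquad \gamma=\sum_{j\ge1}\frac{a^{2j-2}}{j^2}.
\end{equation}
Finally, suppose that $U$ is harmonic in $A(\rho(2\tau),s)$, vanishes on $|z|=s$, and has Fourier coefficients $\varphi_j$ on $|z|=\rho(2\tau)$. For $0<t\le\tau$, its coefficients on $|z|=\rho(t)$ satisfy
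\begin{equation}\label{eq:U}
U_0=\frac{t\varphi_0}{2\tau},\qquad |U_j|=\frac{\sinh|j|t}{\sinh2|j|\tau}|\varphi_j|\le Cte^{-c|j|}|\varphi_j|\quad(j\ne0).
\end{equation}

In the next two lemmas we consider a sequence of triples $(s,k,h)$ with $s\ge s_0$ and $k\to0$, where $h$ is normalized and maximizes $S$ in $\mathcal H_k$. We suppress the index and pass to subsequences freely. Replacing $h(z)$ by $e^{-i\alpha}h(e^{i\alpha}z)$ replaces $B(z)$ by $B(e^{i\alpha}z)$; we call this a rotation of $h$.

\begin{lemma}\label{lem:select}
Along a subsequence, and after rotations, there are integers $m\ge3$ such that
\begin{equation}\label{eq:select}
ca\le\Lambda_m\le C,\qquad m^3\mu D\le C,\qquad v_m>0,
\end{equation}
and $\zeta^{-m}v\to1$ locally uniformly in $1/s_0<|\zeta|<1$. Either $m$ is constant and $a\to0$, or $m\to\infty$. Two sequences of maximizers with the same parameters $(s,k)$ lead to values of $m$ that differ by at most one.
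\end{lemma}

\begin{proof}
Since $S\ge\Phi_K(s)$ and $\Gamma$ is bounded, \eqref{eq:second} gives $\mu D\le C$. Since $S\ge S_j$, it also gives
\begin{equation}\label{eq:max}
\mathcal E(B)\ge\mathcal E(B_j)-O(k)\quad\text{whenever $\mu\eps_j^2$ is bounded.}
\end{equation}
The function $1-\re B$ is nonnegative on $|z|=1$, so $|b_j+\overline{b_{-j}}|\le2D$ for $j\ge1$. Pairing the indices $\pm j$ in \eqref{eq:D}, we obtain
\begin{equation}\label{eq:reflect}
\sum_{j\in J}\eps_j^2|v_j|^2\le(1+o(1))D
\end{equation}
for sets $J$ of boundedly many positive indices.

Assume that $a\to a_\infty\in[0,1)$. Let $n\ge3$ be the least integer with $\Lambda_n\le1$; then $\Lambda_n\ge a$. If $a_\infty=0$ and $\Lambda_n/a$ stays bounded, then $n\ge4$, and we replace $n$ by $n-1$. We may thus assume that
\[
\Lambda_n\ge a,\qquad\Lambda_n\to\Lambda<\infty,\qquad\text{and}\qquad\Lambda_n/a\to\infty\ \text{ if }a_\infty=0 .
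\]

\emph{Case I: $n$ is constant.} Then $a\to0$, and $\mu\eps_j^2\to\infty$ for $j<n$. By \eqref{eq:D}, $v$ converges in the punctured $\zeta$-disk to a function $\sigma=\sum_{j\ge n}\sigma_j\zeta^j$ with $|\sigma|\le1$. Put
\begin{equation}\label{eq:weights}
w_n=\frac2{(n-1)^2}-\frac\Lambda{n^3},\qquad w_j=\frac2{(j-1)^2}\quad(j>n).
\end{equation}
By \eqref{eq:reflect}, $\limsup\mathcal E(B)\le\sum w_j|\sigma_j|^2$, whereas $\mathcal E(B_j)\to w_j$ for $j\ge n$. The largest weight is positive and can occur only at $n$ or $n+1$. Hence \eqref{eq:max} forces $\sum|\sigma_j|^2=1$ and $\sigma=\sigma_n\zeta^n+\sigma_{n+1}\zeta^{n+1}$. As $|\sigma|\le1$, the function $\sigma$ is a unimodular multiple of $\zeta^m$, where $m\in\{n,n+1\}$ and $w_m=\max w_j$. The choice $m=n+1$ requires $\Lambda>0$. This proves the lemma in Case~I.

\emph{Case II: $n\to\infty$.} Now $k\le Cn^3a^{n-3}=O(e^{-cn})$. Put $E=n^3\mu D\le Cn^3$. We first show that $E$ is bounded. By \eqref{eq:D},
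\begin{equation}\label{eq:low}
|v_{n-1-i}|^2\le2Ea^i\qquad(i\ge0).
\end{equation}
Thus $|v|$ and $|\beta|$ are at most $C(1+\sqrt E)|\zeta|^n$ on the circles of radii $\rho(\tau)$ and $\rho(2\tau)$. The three-circles theorem gives
\begin{equation}\label{eq:three}
|\beta|\le|\zeta|^{\,n-C\log(2+E)}\qquad(\rho(2\tau)\le|z|<s).
\end{equation}
The circular means of $P$ are $1+O(D)$. Hence \eqref{eq:P} and \eqref{eq:G} yield
\[
\Gamma(v)\le g\bigl(n-C\log(2+E)\bigr)+O(e^{-cn}).
\]
On the other hand, let $j$ be a fixed integer, with $j\ge0$ if $a_\infty=0$. By \eqref{eq:Bm3} and \eqref{eq:g},
\begin{equation}\label{eq:competitor}
n^3\bigl(\mathcal E(B_{n+j})-\lambda g(n)\bigr)\longrightarrow-\kappa_0j-\Lambda a_\infty^j,\qquad \kappa_0=\lim2\lambda\gamma>0,
\end{equation}
where $0^0=1$. Taking $j=0$ and using \eqref{eq:max}, we get $E\le C\log(2+E)$. So $E$ is bounded.

By \eqref{eq:low}, the functions $\zeta^{-n}v$ and $\zeta^{-n}\beta$ converge to a common limit $\sigma=\sum\sigma_j\zeta^j$ in $\sqrt{a_\infty}<|\zeta|<1$. By \eqref{eq:three}, $|\sigma|\le|\zeta|^{-C}$ near the unit circle. If $a_\infty=0$, then \eqref{eq:D} and $\Lambda_n/a\to\infty$ show that $\sigma$ is holomorphic at $0$. From \eqref{eq:reflect},
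\[
\liminf E\ge\Lambda N,\qquad N=\sum_j|\sigma_j|^2a_\infty^j,
\]
where $N$ means $|\sigma(0)|^2$ if $a_\infty=0$.

We now sharpen the estimate of $\Gamma(v)$. Fix $M>0$, and let $U$ be as in \eqref{eq:U}, with values $\max(\log|\zeta^{-n}\beta|,-M)$ on $|z|=\rho(2\tau)$. Then $|\beta|\le|\zeta|^ne^U$. On $|z|=\rho(t)$, $t\le\tau$, we have $U=O(t)$, and so
\[
|v|^2\le P\bigl(\Psi(e^{-2nt})+2e^{-2nt}\Psi'(e^{-2nt})U\bigr)+O(t^2e^{-nt}).
\]
The Fourier coefficients of $v$ with $|j|\le n/2$ are exponentially small in $n$ by \eqref{eq:low}. Those of $U/t$ with $|j|>n/2$ are exponentially small by \eqref{eq:U}. Therefore $\av{PU}_{\rho(t)}=t\varphi_0/(2\tau)+o(t)$, uniformly in $t$. Integration gives
\[
\Gamma(v)\le g(n)-\frac{\varphi_0}{2\tau}\,g'(n)+o(n^{-3}).
\]
Let $I(t)$ be the mean of $\log|\sigma|$ over $|\zeta|=e^{-t}$. Passing to the limit and then letting $M\to\infty$, we find
\begin{equation}\label{eq:limsup}
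\limsup n^3\bigl(\mathcal E(B)-\lambda g(n)\bigr)\le\kappa_0\frac{I(2\tau)}{2\tau}-\Lambda N .
\end{equation}
The left side does not depend on $\tau$. It is bounded below by \eqref{eq:max} and \eqref{eq:competitor}, so in particular $\sigma\not\equiv0$.

By Jensen's formula, $I$ is convex and piecewise linear with integer slopes. Also $I(0+)\le0$. Since $I(t)/t$ is bounded below as $t\downarrow0$, we must have $I(0+)=0$, and the right derivative of $I$ at $0$ is an integer $-x$. Thus $I(t)\ge-xt$. Letting $\tau\to0$ in \eqref{eq:limsup} gives
\begin{equation}\label{eq:integer}
\kappa_0x+\Lambda N\le\kappa_0j+\Lambda a_\infty^j
\end{equation}
for every $j$ allowed in \eqref{eq:competitor}.

Suppose that $a_\infty>0$. Then $\Lambda>0$, and the choice $j=x$ gives $N\le a_\infty^x$. The circular mean of $|\zeta^{-x}\sigma|^2$ is convex in $\log|\zeta|$ and is at most $1$ at both ends. The circular mean of $\log|\zeta^{-x}\sigma|$ is nonnegative. By the inequality of arithmetic and geometric means, $\zeta^{-x}\sigma$ is a unimodular constant. Hence $x$ minimizes the strictly convex right side of \eqref{eq:integer}, which has at most two, consecutive, minimizers.

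Suppose that $a_\infty=0$. Then $|\sigma|\le1$ in the disk, so $x\ge0$. If $x=0$, then $I=0$ and $\sigma$ is a unimodular constant. Otherwise, the choices $j=0,1$ in \eqref{eq:integer} give $\Lambda>0$, $x=1$ and $\sigma(0)=0$. Schwarz's lemma and $I(t)\ge-t$ then show that $\sigma/\zeta$ is a unimodular constant.

In either case, take $m=n+x$ and rotate $h$ so that $v_m>0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Along the subsequence in Lemma~\ref{lem:select}, we eventually have $B=B_m$.
\end{lemma}

\begin{proof}
Put
\[
\Delta_1=m^3\mu\eta_1,\qquad\Delta=\Delta_1+\eta_s .
\]
Suppose that $\Delta>0$ along a further subsequence. We shall reach the contradiction $\Delta=o(\Delta)$. We first derive estimates common to both cases, and then treat bounded and unbounded $m$ in turn.

\emph{Common estimates.} Since $\eta_1\le C(D+\hat D)$, the quantity $\Delta$ is bounded. By \eqref{eq:select}, $e_0$ is real, $m^3(k+\eps)\to0$, and $(k+\eps)e^{2\tau m}$ is bounded. As $S\ge S_m$, Lemma~\ref{lem:compare} gives
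\begin{equation}\label{eq:key}
\Delta_1+2\Lambda_me_0\le m^3\lambda\bigl(\Gamma(v)-\Gamma(\hat v)\bigr)+o(\Delta).
\end{equation}
From \eqref{eq:L2} and $\Lambda_m\ge ca$,
\begin{equation}\label{eq:e}
\sum_j|e_j|^2\le C\eta_s,\qquad \Lambda_m\sum_ja^j|e_j|^2\le2\Delta_1,\qquad |e_{-1-i}|^2\le Ca^i\Delta\quad(i\ge0).
\end{equation}
Lemma~\ref{lem:sym} gives, for $j\ge0$,
\begin{equation}\label{eq:esym}
\re e_{jm}=O(\Delta),\qquad \re e_{-(j+1)m}=O\bigl((k+\eps)s^{-jm}\Delta\bigr).
\end{equation}
Consequently, on $|z|=\rho(t)$,
\begin{equation}\label{eq:esup}
|e^\sharp|\le C\Delta/t\quad(0<t\le2\tau),\qquad |e|\le C\sqrt\Delta\quad(\tau\le t\le2\tau).
\end{equation}
On the inner circle, $\av{|\re\delta|}_1\le\eta_1+C\eps\sqrt{\eta_1}=o(\sqrt{\eta_1})$. So the coefficients of $\delta$ with opposite indices have equal moduli, up to $o(\sqrt{\eta_1})$. As in \eqref{eq:reflect}, this improves the middle inequality in \eqref{eq:e} to
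\begin{equation}\label{eq:inner}
\Lambda_m\sum_{j\in J}a^j|e_j|^2\le\Delta_1+o(\Delta)
\end{equation}
for every fixed finite set $J$ of integers greater than $-m$.

By \eqref{eq:Bm3}, the quotient $\psi=\beta/\hat\beta$ is bounded and holomorphic on $\rho(2\tau)\le|z|<s$. Its boundary values on $|z|=s$ have modulus at most $1$. We have
\begin{equation}\label{eq:psi0}
\psi-1=\frac{\zeta^me}{\hat\beta(1-av)(1-a\hat v)} .
\end{equation}
On $|z|=\rho(2\tau)$, both $e$ and $a\zeta^m$ tend uniformly to zero. On that circle, therefore,
\begin{equation}\label{eq:psi}
\psi-1=Je+o(|e|^2),\qquad J=\frac{\zeta^m}{\hat\beta(1-a\hat v)^2}=J^\sharp=1+o(1).
\end{equation}
Taking means and using \eqref{eq:esup}, we get $\av{1-\re\psi}_s=-e_0+o(\Delta)$.

For $|x|\le|y|=1$, we have $2\re(1-x/y)=1-|x|^2+|x-y|^2$. The disk automorphism taking $\beta$ to $aB$ changes $1-|x|^2$ and $|x-y|^2$ by bounded factors. Hence $\av{1-\re\psi}_s\ge c\eta_s$, and
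\begin{equation}\label{eq:e0}
-e_0\ge c\eta_s-o(\Delta).
\end{equation}
The nonnegative function $1-\re\psi$ on the outer circle has a mean that is both $O(\Delta)$ and $o(1)$. All its Fourier coefficients are therefore $o(\sqrt\Delta)$. By \eqref{eq:psi},
\begin{equation}\label{eq:outer}
e_{-j}=-\overline{e_j}+o(\sqrt\Delta)\qquad\text{for each fixed }j\ge0.
\end{equation}

\emph{Case I: $m$ is constant and $a\to0$.} We use $n$ and the weights \eqref{eq:weights}, with $w_j=0$ for $j<n$. On the outer circle, \eqref{eq:psi0} gives $|\psi-1|=(1+o(1))|e|$. Since $|\psi-1|^2\le2\re(1-\psi)$ there,
\begin{equation}\label{eq:parseval}
\sum_j|e_j|^2\le-2e_0+o(\Delta).
\end{equation}
By \eqref{eq:Bm1}, the coefficients of $\hat v-\zeta^m$ on the outer circle tend to zero in $\ell^1$. With \eqref{eq:esym}, this gives
\[
\lambda\bigl(\Gamma(v)-\Gamma(\hat v)\bigr)=\frac{4e_0}{(m-1)^2}+\sum_{j\ge3}\frac{2|e_{j-m}|^2}{(j-1)^2}+o(\Delta).
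\]
The terms with $j<n$ are $o(\Delta)$ by \eqref{eq:e}, because $\mu\eps_j^2\to\infty$. Thus \eqref{eq:key} becomes
\begin{equation}\label{eq:caseI}
-2w_me_0+\Bigl(\mu\eta_1-\frac\Lambda{n^3}|e_{n-m}|^2\Bigr)\le\sum_jw_{m+j}|e_j|^2+o(\Delta).
\end{equation}
The bracket is at least $-o(\Delta)$ by \eqref{eq:inner}. Since $m\in\{n,n+1\}$ maximizes the weights, the nonnegative number
\[
w'=\max\Bigl\{\frac{w_{m-1}+w_{m+1}}2,\ \sup_{|j|\ge2}w_{m+j}\Bigr\}
\]
is strictly less than $w_m$, even when $w_n=w_{n+1}$. By \eqref{eq:outer} for $j=0,1$ and by \eqref{eq:parseval}, the right side of \eqref{eq:caseI} is at most $-2w'e_0+o(\Delta)$. In view of \eqref{eq:e0}, the quantities $e_0$, $\eta_s$ and the bracket are all $o(\Delta)$. The first inequality in \eqref{eq:e} then gives $\mu\eta_1=o(\Delta)$. This is the desired contradiction.

\emph{Case II: $m\to\infty$.} Put $\ell=-\av{\log|\psi|}_{\rho(2\tau)}$. The circular mean of $\log|\psi|$ is convex in $\log|z|$ and is nonpositive at $|z|=s$. Its slope at $\rho(2\tau)$ is the winding number of $\psi$ there, which is zero. Hence $\ell\ge0$. By \eqref{eq:psi} and \eqref{eq:esup}, on $|z|=\rho(2\tau)$ we have
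\begin{equation}\label{eq:ell}
\log|\psi|=O(\sqrt\Delta),\qquad(\log|\psi|)^\sharp=O(\Delta),\qquad -\ell=e_0-\tfrac12\re\av{e^2}+o(\Delta).
\end{equation}

Let $U$ be as in \eqref{eq:U}, with values $\log|\psi|$ on that circle. Then $|\beta|\le|\hat\beta|e^U$. On $|z|=\rho(t)$, $0<t\le\tau$,
\[
U=O(t\sqrt\Delta),\qquad U^\sharp=-\frac{t\ell}{2\tau}+O(e^{-cm}\Delta),\qquad
|\hat\beta|=e^{-mt}\bigl(1+O(te^{-cm})\bigr).
\]
The second estimate holds because the nonzero frequencies of $U^\sharp$ are multiples of $m$. The third follows from \eqref{eq:Bm3}, since $\log|\hat\beta/\zeta^m|$ is harmonic and vanishes on $|z|=s$.

Put $V=2|\hat\beta|^2\Psi'(|\hat\beta|^2)$. By \eqref{eq:P} and Taylor's formula,
\begin{align*}
\norm v_{\rho(t)}^2-\norm{\hat v}_{\rho(t)}^2\le{}&\av{(P-\hat P)\Psi(|\hat\beta|^2)}_{\rho(t)}+\av{(P-\hat P)VU}_{\rho(t)}\\
&+\av{\hat PVU}_{\rho(t)}+O(t^2e^{-mt}\Delta).
\end{align*}
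We estimate the three means. The functions $\hat P$, $\Psi(|\hat\beta|^2)$ and $V$ are symmetric. On the circle, the last two are constant up to an error $O(te^{-cm})$.

In the first mean we may replace $P-\hat P$ by $-2a\re(\zeta^me^\sharp)$. This function is $O(\Delta/t)$ by \eqref{eq:esup}, and its mean is $O(e^{-cm}\Delta)$ by \eqref{eq:esym}. So the first mean is $O(e^{-cm}\Delta)$.

By \eqref{eq:e}, the function $P-\hat P$ has $L^2$ norm $O(\sqrt\Delta)$, and its Fourier coefficients with $|j|\le m/2$ are $O(e^{-cm}\sqrt\Delta)$. Together with \eqref{eq:U}, this shows that the second mean is $O(e^{-cm}\Delta)$.

In the third mean we may replace $U$ by $U^\sharp$, and we have $\hat PV\ge\frac{1-a}{1+a}e^{-2mt}$.

Finally, \eqref{eq:esup} gives
\[
G_0(v)-G_0(\hat v)=2G_0(\hat v,\zeta^me^\sharp)+G_0(\zeta^me)=O(e^{-cm}\Delta).
\]
Integrating in $t$ as in \eqref{eq:G}, we conclude that
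\[
m^3\lambda\bigl(\Gamma(v)-\Gamma(\hat v)\bigr)\le-\frac{c_1}\tau\,\ell+O(\Delta/m),
\]
where $c_1>0$ depends only on $s_0$. The sequence $\Lambda_m$ is bounded and does not depend on $\tau$, so we may fix $\tau$ with $c_1/\tau\ge2\sup\Lambda_m+1$. Then \eqref{eq:key} gives
\begin{equation}\label{eq:caseII}
\Delta_1+2\Lambda_m(e_0+\ell)+\ell\le o(\Delta).
\end{equation}

Assume that $|e_j|^2/\Delta\to x_j$ for each $j\ge1$, and let $X=\sum x_j<\infty$. By \eqref{eq:e}, the products $e_je_{-j}/\Delta$ have a fixed summable majorant. Hence \eqref{eq:outer} gives $\re\av{e^2}=-2X\Delta+o(\Delta)$, and \eqref{eq:ell} becomes
\[
e_0+\ell=-X\Delta+o(\Delta).
\]
For $j\ge1$ we have
\[
\Lambda_m(a^j+a^{-j})\ge2\Lambda_m+(1-a)^2\Lambda_m/a\ge2\Lambda_m+c.
\]
So \eqref{eq:inner} and \eqref{eq:outer} imply $\Delta_1\ge(2\Lambda_m+c)X\Delta-o(\Delta)$. Inserting these relations in \eqref{eq:caseII} and recalling that $\ell\ge0$, we obtain $X=0$. It follows that $\Delta_1$, $\ell$ and $e_0$ are $o(\Delta)$. By \eqref{eq:e0}, so is $\eta_s$. This is again a contradiction.
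\end{proof}

\begin{theorem}\label{thm:main}
For every $s_0>1$ there are $k_0>0$ and $C_0>0$ with the following property. Let $s\ge s_0$ and $0<k\le k_0$. Then every orientation-preserving harmonic diffeomorphism $h$ of $A(1,s)$ onto $A(1,S)$ with $\norm{\omega_h}_\infty\le k$ satisfies
\begin{equation}\label{eq:main}
S\le S^*(s,k):=\max_{m\ge3}S_m(s,k).
\end{equation}
Equality holds if and only if $h=h_{m,k}$ for a maximizing index $m$, up to a conformal automorphism of the source and a rotation of the target. There are at most two maximizing indices, and if there are two, they are consecutive. Each satisfies
\begin{equation}\label{eq:index}
C_0^{-1}m^3s^{4-2m}\le k\le C_0\,m^3s^{6-2m}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compact}, $S$ attains its maximum on $\mathcal H_k$. Consider any sequence of maximizers with $s\ge s_0$ and $k\to0$. By Lemmas~\ref{lem:select}, \ref{lem:rigid} and~\ref{lem:compare}, a subsequence consists, up to rotations, of maps $h_{m,k}$ with $ca\le\Lambda_m\le C$. Since $\Lambda_m\asymp m^3s^{4-2m}/k$, these bounds have the form \eqref{eq:index}. Thus no sequence of counterexamples with $k_0\to0$ and $C_0\to\infty$ can exist.

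The index of $h_{m,k}$ is the number of zeros of its dilatation, so it is determined by the map. The assertion about two indices now follows in the same way from the last statement of Lemma~\ref{lem:select}.
\end{proof}

\section{The extremal problem and the failure of uniqueness}\label{sec:unique}

Call two maps \emph{equivalent} if they differ by a conformal automorphism of the source and a rotation of the target.

\begin{theorem}\label{thm:unique}
For every $s_0>1$ there are $c_0,C_1>0$ such that the following hold for $s\ge s_0$ and $s<S\le(1+c_0)s$.

\textup{(a)} The number $q_*(s,S)$ is the unique $k\in(0,k_0]$ with $S^*(s,k)=S$. Up to equivalence, the extremals are exactly the maps $h_{m,k}$ with $S_m(s,k)=S$.

\textup{(b)} If $s(S-s)\ge C_1$, then $h_{3,k}$ is the only extremal, up to equivalence.

\textup{(c)} For fixed $s$, the extremal is unique up to equivalence, except for an infinite sequence of radii $S$ decreasing to $s$. Each exceptional radius has exactly two inequivalent extremals. For every sufficiently large $m$, there is such a radius at which they are $h_{m,k}$ and $h_{m+1,k}$.
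\end{theorem}

\begin{proof}
Fix $s$. By \eqref{eq:index}, $S^*(s,\cdot)$ is locally on $(0,k_0]$ the maximum of finitely many real-analytic functions. It is strictly increasing, because the classes $\mathcal H_k$ increase with $k$ and every maximizer has $\norm{\omega_h}_\infty=k$. Also
\[
s(1+ck)\le\Phi_K(s)\le S^*(s,k)\le s(1+Ck).
\]
Part (a) now follows from Theorem~\ref{thm:main}. If $m\ge4$, then \eqref{eq:index} gives $k\le Cs^{-2}$, and so $s(S-s)\le C$. This proves (b).

The derivative of $(S_m/s)^2$ at $k=0$ is $2(1-a)(1-\hat D)$. For a maximizing index, $\eps_m^2\le Ck_0$. After decreasing $k_0$, we see from \eqref{eq:Bm3} that $S_m$ and $S_{m+1}$ then have different derivatives at $0$. Their points of equality are therefore isolated. Hence the values of $k$ with two maximizing indices can accumulate only at $0$.

Now let $m$ be large. The values of $k$ that admit a maximizing index at most $m$ form a closed subset of $(0,k_0]$. So do those that admit a maximizing index at least $m+1$. These two sets cover the interval, and both are nonempty by \eqref{eq:index}. They must therefore meet. At a common point the maximizing indices are $m$ and $m+1$. The corresponding maps are inequivalent, since their dilatations have different numbers of zeros.
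\end{proof}

\begin{corollary}
Let $\kappa=(S-s)/(S-s^{-1})$ be the maximal dilatation of the radial map. For fixed $s$, as $S\downarrow s$, the order of symmetry satisfies $m\sim\log(1/\kappa)/(2\log s)$, and
\[
\kappa-q_*(s,S)\sim\frac{4(s^2-1)(s^2+1)^2\log^2s}{s^2}\Bigl(\sum_{j\ge1}\frac{s^{-4j}}{j^2}\Bigr)\frac{\kappa^2}{\log^2\kappa}.
\]
\end{corollary}

\begin{proof}
Let $k=q_*(s,S)$. By \eqref{eq:index}, $m\sim\log(1/k)/(2\log s)$. By \eqref{eq:second}, \eqref{eq:g} and \eqref{eq:competitor},
\[
\frac{S^2-\Phi_K(s)^2}{s^2}\sim\frac{\lambda\gamma k^2}{m^2}.
\]
The left side is asymptotic to $2(1-a)(\kappa-k)$. Substituting the values of $\lambda$, $\gamma$ and $m$ gives the result.
\end{proof}

\begin{remark}[Boundary values]
The expansion $\hat u=kW_{B_m}+O(k^2)$, together with \eqref{eq:mode} and \eqref{eq:Bm1}, gives
\begin{align*}
\arg h_{m,k}(e^{i\theta})&=\theta+O(k^2+k\eps_m),\\
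\arg h_{m,k}(se^{i\theta})&=\theta-2k(1-a^2)\sum_{j\ge1}\frac{(-a)^{j-1}\sin jm\theta}{jm-1}+O(k^2+k\eps_m).
\end{align*}
Iterating \eqref{eq:fixed} computes these functions, and $S_m$, to any order in $k$.
\end{remark}

\section{Minimal-surface interpretation}\label{sec:minimal}

We use the dictionary in \cite[Section 5]{KLZ}. A conformal minimal lift of $h$ has height $2\re\int\phi\,dz$, where $\phi$ is holomorphic and $\phi^2=-\omega_hh_z^2$. Its slope is at most $L$ exactly when $h$ is $K$-quasiconformal with $K=\sqrt{1+L^2}$. The height is single-valued exactly when $\phi\,dz$ has zero real period.

\begin{corollary}
In the range of Theorem~\ref{thm:unique}, no extremal lifts to a minimal surface on $A$ or on its universal cover. The infimum of the maximal slopes of vertical-periodic minimal multigraphs over $A(1,S)$ with conformal modulus $\log s$ is strictly greater than $2\sqrt{q_*}/(1-q_*)$.
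\end{corollary}

\begin{proof}
The function $h_z$ does not vanish, and $\omega_h$ has simple zeros. So $\phi$ does not exist near those zeros. The maps that admit a holomorphic $\phi$ on $A$ form a closed subset of each $\mathcal H_k$, and they include the radial map. By Lemma~\ref{lem:compact}, the infimum of the slopes is attained. It is attained by a map that is not a planar extremal.
\end{proof}

Thus the planar problem and the least-slope problem have different solutions. For single-valued graphs, \cite[Problem 5.5]{KLZ} asks whether the original bound $S\le\Phi_K(s)$ survives. It is verified there for small multiples of fixed boundary data. Formula \eqref{eq:second} gives it for all graphs of small slope at once.

\begin{corollary}
For every $s_0>1$ there is $L_0>0$ with the following property. If a single-valued minimal graph over $A(1,S)$ has conformal modulus $\log s\ge\log s_0$ and slope at most $L\in(0,L_0]$, then $S<\Phi_K(s)$, where $K=\sqrt{1+L^2}$.
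\end{corollary}

\begin{proof}
Otherwise there are normalized horizontal projections with $k\to0$ and $S\ge\Phi_K(s)$. By \eqref{eq:second}, $D=O(k)$. Since $|B|\le|z|^2$, it follows from \eqref{eq:D} that $B\to1$ uniformly on $|z|=\sqrt{s_0}$. By Lemma~\ref{lem:second}, $h_z\to1$ there as well. Hence $\phi=\pm i\sqrt k\,z^{-1}(1+o(1))$ on that circle. The period of the height is then $\mp4\pi\sqrt k\,(1+o(1))\ne0$, a contradiction.
\end{proof}

\section{Concluding interpretation}\label{sec:end}

The radial map reaches its maximal dilatation only on the inner circle. The extremals found here reach it on both circles. A nonconstant holomorphic function can do this only if it has zeros, and the number of zeros is an integer that must adjust to the radii. This accounts for the dihedral symmetry, the loss of uniqueness and the absence of minimal lifts.

The dilatations \eqref{eq:omega} are defined for every $k<1$, but our proof uses the expansion about a conformal map. The following question remains open.

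\begin{problem}
For all $1<s<S$, is every extremal for $q_*(s,S)$ equivalent to a map with a dilatation of the form \eqref{eq:omega}?
\end{problem}

\end{document}
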